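# Non-ergodic fluctuations and asymptotic ergodicity in mesoscopic insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a magnetic field sweep of one sample reproduces the sample to sample statistics of the log-conductance $F$ of a hop of length $t$. We work with a two-dimensional directed-path model of Nguyen–Spivak–Shklovskii type, with Gaussian amplitudes and at least two channels, with and without spin-orbit scattering (SO). We prove that the disorder variance of the field average of $F$ is at least $ct^{1/3}$. Mean square ergodicity therefore fails, and the variance over samples exceeds the mean variance over field by a diverging amount. We also prove that this failure is of lower order than the total variance, which is of order $t^{2/3}$. The correlation coefficient between two inequivalent fields decays as a power of $t$, the ratio of the two variances tends to one, and one magneto-fingerprint asymptotically reproduces the whole disorder distribution. The proof compares the diffuson and cooperon contributions with independent noise, and uses no replicas.

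## 1. Introduction

In a mesoscopic metal, a change of magnetic field produces the same conductance fluctuations as a change of sample [1]. The range of validity of this ergodic hypothesis has been studied in detail [2]. In the deep insulating regime, experiments find field fluctuations smaller than sample fluctuations [3]. The standard description of that regime is the model of Nguyen, Spivak and Shklovskii (NSS), in which the amplitude of a hop is a sum over interfering directed paths [4,5].

Medina, Roman and Rangel introduced a replica cooperon and diffuson for this model, and discussed the asymptotic validity of the Lee–Stone criterion [6]. Rangel and Medina [7] concluded from transfer matrix data and replica arguments that $F$ is non-ergodic. They found that the variance of its field average grows with a power of $t$. They also obtained a field correlation function proportional to $t^{2/3}$, like the variance itself.

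Later work gave numerical evidence for Tracy–Widom statistics [8], scaling arguments for the magnetoresistance [9], and numerical evidence for chaos under changes of disorder or energy [10]. For positive weights there are now theorems on noise sensitivity [11] and temperature chaos [12]. These do not cover a magnetic field, which changes no modulus and adds no randomness. We know of no earlier theorem on field ergodicity for interfering directed paths.

Here we prove non-ergodicity with an explicit power of $t$, and we show that ergodicity returns at leading order. The second statement is opposite to the extrapolation of [7] to long hops. Both concern a Gaussian version of the NSS model; binary site energies are not covered.

Section 2 fixes the ergodicity criteria and Section 3 defines the model. Section 4 states the theorem and proves non-ergodicity. Section 5 treats the correlation function, and Section 6 compares with earlier conclusions. The Appendix proves the polymer estimates that we need.

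## 2. Criteria for Ergodicity

An overbar or $\mathbb E$ denotes the disorder average, and $\|\cdot\|_p$ is the corresponding $L^p$ norm. The field average over a fixed window is
$$\langle F\rangle=\frac1{B_f-B_i}\int_{B_i}^{B_f}F(B)\,dB .$$
We write $\mathrm{Var}_d$ and $\mathrm{Var}_B$ for the variances over disorder and field. The correlation function $\mathcal C(B,B')$ is the disorder covariance of $F(B)$ and $F(B')$.

Following [7], *mean square ergodicity* requires $\mathrm{Var}_d\langle F\rangle$ to vanish. The *Lee–Stone criterion* requires the two variances to agree. Expanding the squares gives
$$\langle \mathrm{Var}_dF\rangle-\overline{\mathrm{Var}_BF}=\mathrm{Var}_d\langle F\rangle-\mathrm{Var}_B\overline F. \tag{1}$$
A stronger form of the hypothesis asks that $\langle g(F)\rangle$ estimate $\overline{g(F)}$ for general test functions $g$.

Our $F$ will be $2\pi$-periodic in $B$, so the limit $B_f\to\infty$ is the average over the window $[0,2\pi]$.

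## 3. The Gaussian NSS Model

Sites are points $(x,y)$ with nonnegative integer coordinates. Rows are grouped into strips of $N$ channels, row $y$ belonging to strip $\lfloor y/N\rfloor$. An electron hops from $(x-1,y')$ to $(x,y)$ whenever the strip index does not decrease. For $N=1$ these are the up-right paths of NSS, with a vertical run and the following horizontal step counted as one hop.

A hop has amplitude $g(x;y,y')e^{iB(y+y')/2}$, where $B$ is the flux per plaquette in units of $\phi_0/2\pi$. The $g$'s are independent.

* **Without SO** ($d=1$), $g$ is a standard complex Gaussian. This is the unitary class, appropriate above the saturation field of [7].
* **With SO** ($d=2$), $g=\begin{pmatrix}g_1&-\bar g_2\\ g_2&\bar g_1\end{pmatrix}$ with $g_1,g_2$ independent standard complex Gaussians. This is a Haar $SU(2)$ matrix times a random modulus.

Fix a direction $\kappa>0$ and put $n=\lfloor\kappa t\rfloor$. Let $J(B)$ be the sum, over paths from $(0,0)$ to $(t+1,Nn)$, of the ordered products of amplitudes. The log-conductance is
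$$F(B)=\ln\big[d^{-1}\,\mathrm{Tr}\,J^\dagger(B)J(B)\big].$$
Tunnelling factors that decay exponentially with the number of columns and strips crossed only add a constant to $F$, and we omit them. The constants $c,C>0$ depend only on $N$, $d$, $\kappa$ and the window, and $t$ is large.

Identify spinors with quaternions through the first column of the matrix above. Then $g$ acts by left multiplication and the magnetic phase by right multiplication. Put $\mathbb F=\mathbb C$ or $\mathbb H$, and $a=dN$. Up to a phase, the first column of $J$ is $\psi_B(t+1,Nn)$, where
$$\psi_B(x,y)=\sum_{y'}g(x;y,y')\,\psi_B(x-1,y')\,e^{iBy'},\qquad \psi_B(0,y)=\delta_{y0}.$$
Let $z_B(x,j)$ be the sum of $|\psi_B(x,y)|^2$ over strip $j$, and define
$$S_B(x,j)=\sum_{k\le j}z_B(x,k),\qquad \gamma_{xj}(B)=\frac{z_B(x,j)}{S_B(x-1,j)},\qquad X(B)=\ln S_B(t,n).$$

**Lemma 1.** *For each $B$, the $\gamma_{xj}(B)$ are independent Gamma$(a)$ variables, and*
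$$S_B(t,n)=\sum_{0\le j_1\le\dots\le j_t\le n}\ \prod_{x=1}^t\gamma_{xj_x}(B),\qquad \|F(B)-X(B)\|_2\le C. \tag{2}$$

*Proof.* We use Gaussian isotropy, as in the theory of random matrix products [13]. Let $v_{xj}(B)$ be the unit vector with components $\psi_B(x-1,y')e^{iBy'}/\sqrt{S_B(x-1,j)}$, where $y'$ runs over the strips $\le j$. For $y$ in strip $j$,
$$\psi_B(x,y)=\sqrt{S_B(x-1,j)}\,\sum_{y'}g(x;y,y')\,[v_{xj}(B)]_{y'}. \tag{3}$$
Given the earlier columns, the sums in (3) are independent standard Gaussians in $\mathbb F$. This gives the law of the $\gamma$'s. Iterating $S_B(x,j)=\sum_{k\le j}\gamma_{xk}S_B(x-1,k)$ gives the path sum.

By (3), $|\psi_B(t+1,Nn)|^2/S_B(t,n)$ is Gamma$(d)$, which settles $d=1$. For $d=2$, the law of $J$ is invariant under $J\to JU$ with $U\in SU(2)$, because the law of the first hop is. Take $U$ Haar distributed. The fraction of $\mathrm{Tr}\,J^\dagger J$ in the first column is then a convex combination of $u$ and $1-u$, with $u$ uniform on $[0,1]$. Its logarithm is bounded in $L^2$. ∎

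The sum in (2) is the strict-weak polymer [14,15]. Let $\mu$ be its normalized measure on paths $(j_x)$. Let $X^{(k)}$ be the logarithm of the same sum taken over $k\le j_1\le\dots\le j_t\le n+k$.

**Proposition 2.** *For independent Gamma$(a)$ weights:*

(a) $\mathrm{Var}\,X\ge ct^{2/3}$ *and* $\|X-\mathbb EX\|_4\le Ct^{1/3}$.

(b) $\|X^{(k)}-X\|_2\le C\sqrt k$ *for* $1\le k\le t^{2/3}$.

(c) *For each $\eta>0$ there is $K$ such that $\mathbb E\,\mu(|j_x-\kappa x|>Kt^{2/3})\le\eta$ for all large $t$ and all $1\le x\le t$.*

These are the usual polymer exponents. The Appendix derives them by the established methods of [16–19].

Lemma 1 describes one field at a time. The array $\gamma(B)$ changes with $B$, and ergodicity is a question about the joint law of these arrays.

## 4. Fluctuations and Ergodicity

Define
$$\sigma(B,B')=\begin{cases}\sin^2\frac{B-B'}2&\text{without SO},\\[2pt] \min\big\{\sin^2\frac{B-B'}2,\ \sin^2\frac{B+B'}2\big\}&\text{with SO}.\end{cases}$$

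**Theorem.** *Let $N\ge2$. For every direction $\kappa>0$ and every window, with or without SO, the following hold.*

(A) *Uniformly in the fields, $|\overline{F(B)}-\overline{F(B')}|\le C$ and $ct^{2/3}\le\mathrm{Var}_dF(B)\le Ct^{2/3}$.*

(B) *The field average satisfies*
$$ct^{1/3}\le \mathrm{Var}_d\langle F\rangle\le \frac{Ct^{2/3}}{\sqrt{\ln t}}.$$

(C) *The correlation function satisfies*
$$-Ct^{1/3}\le\mathcal C(B,B')\le C\,t^{2/3-c\,\sigma(B,B')}.$$

(D) *Put $\chi(B)=t^{-1/3}\big(F(B)-\overline{F(0)}\big)$. For every continuous $g$ of at most quadratic growth,*
$$\mathbb E\,\big|\langle g(\chi)\rangle-\overline{g(\chi(0))}\big|\longrightarrow0\qquad(t\to\infty).$$

*Part* (A) *and the lower bound in* (B) *also hold for $N=1$.*

Combining (1), (A) and (B) gives
$$ct^{1/3}\le\langle\mathrm{Var}_dF\rangle-\overline{\mathrm{Var}_BF}\le \frac{Ct^{2/3}}{\sqrt{\ln t}}. \tag{4}$$
Taking $g(u)=u$ and $g(u)=u^2$ in (D), and using (A), gives the Lee–Stone criterion for a single sample:
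$$\frac{\mathrm{Var}_BF}{\mathrm{Var}_dF(0)}\longrightarrow1\quad\text{in probability}. \tag{5}$$

Part (A) follows from Lemma 1 and Proposition 2(a).

**Proof of the lower bound in (B).** By (2) it suffices to treat $\langle X\rangle$. We project on functions of the moduli $|g|$, in the spirit of [20], and show that the projections do not depend on $B$.

For $2\le x\le t$ and $k\le j\le n$, let $e=(x,k,j)$ be the set of $N^2$ hops from strip $k$ of column $x-1$ to strip $j$ of column $x$. The variables
$$\zeta_e=\sum_{g\in e}(|g|^2-d),$$
with $|g|$ the modulus in $\mathbb F$, are independent and centered, with variance $dN^2$.

Multiply the variance of the amplitudes in $e$ by $\lambda$. Differentiating their density shows that the derivative of $\mathbb EX(B)$ at $\lambda=1$ is $\mathbb E[X(B)\zeta_e]$. On the other hand, the proof of Lemma 1 still applies, with
$$z_B(x,j)=\gamma_{xj}\big[S_B(x-1,j)+(\lambda-1)z_B(x-1,k)\big].$$
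So the paths in (2) with $(j_{x-1},j_x)=(k,j)$ are multiplied by $\lambda$. Hence, for every $B$,
$$\mathbb E[X(B)\zeta_e]=P(e):=\mathbb E\,\mu(j_{x-1}=k,\ j_x=j).$$
Bessel's inequality gives
$$\mathrm{Var}_d\langle X\rangle\ge\frac1{dN^2}\sum_eP(e)^2 .$$

Take $K$ from Proposition 2(c) with $\eta=1/4$. Let $\mathcal E$ consist of the $e$ with $|j-\kappa x|\le Kt^{2/3}$ and $j-k\le4\kappa$. A path has at most $t/4$ jumps longer than $4\kappa$, so
$$\sum_{e\in\mathcal E}P(e)\ge\tfrac34(t-1)-\tfrac t4\ge\tfrac t4 .$$
Since $|\mathcal E|\le Ct^{5/3}$, Cauchy–Schwarz gives $\sum_eP(e)^2\ge ct^{1/3}$. ∎

## 5. The Correlation Function: Diffuson, Cooperon and Noise

Fix $B,B'$ and let primes refer to $B'$. Call $(\gamma,\gamma')$ an *$r$-pair* if $\gamma=|\xi|^2$ and $\gamma'=|\xi'|^2$, where $\xi,\xi'\in\mathbb R^{2a}$ are Gaussian vectors whose component pairs are independent, centered, with variance $1/2$ and correlation $\sqrt r$. Then
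$$\mathbb E\,e^{-s\gamma-s'\gamma'}=\big[(1+s)(1+s')-rss'\big]^{-a}. \tag{6}$$

Write $(v,v')=\sum_y\bar v_yv'_y$. Decompose $v_{xj}(B')$ in (3) into a right multiple of $v_{xj}(B)$ and an orthogonal part. This shows that, given the earlier columns, the $(\gamma_{xj},\gamma'_{xj})$, $j\ge0$, are independent $r_{xj}$-pairs, with
$$r_{xj}=|(v_{xj}(B),v_{xj}(B'))|^2 .$$

The $r_{xj}$ are random, depend on the past, and can be arbitrarily close to one. We first bound their conditional mean. We then show that this suffices for a comparison with noise of constant strength.

### 5.1 The diffuson and the cooperon

Let $\mathcal Z_x$ denote the collection of intensities $z_B(x,\cdot)$ and $z_{B'}(x,\cdot)$.

**Lemma 3.** *For $N\ge2$ and $x\ge2$, we have $\mathbb E[r_{xj}\mid\mathcal Z_{x-1}]\le1-c_1\sigma(B,B')$, with $c_1=c_1(N,d)>0$.*

*Proof.* For each $k$, multiply the amplitudes entering strip $k$ of column $x-1$ on the left by an independent Haar unitary $N\times N$ matrix $W_k$ over $\mathbb F$. This preserves their law and leaves $\mathcal Z_{x-1}$ unchanged. It rotates the restrictions of $\psi_B$ and $\psi_{B'}$ to that strip by the same $W_k$. So it suffices to average over the $W_k$.

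Let $u,u'$ be the normalized, rotated restrictions to strip $k$. Put
$$\rho_k=\sum_{\alpha=0}^{N-1}e^{-iB\alpha}\,\bar u_\alpha u'_\alpha\,e^{iB'\alpha},\qquad w_k=\left[\frac{z_B(x-1,k)\,z_{B'}(x-1,k)}{S_B(x-1,j)\,S_{B'}(x-1,j)}\right]^{1/2}.$$
By Cauchy–Schwarz, $\sum_{k\le j}w_k\le1$ and $r_{xj}\le\sum_{k\le j}w_k|\rho_k|^2$.

Write $u'=uq+u^\perp\sqrt{1-|q|^2}$. Here $q=(u,u')$ does not depend on $W_k$, and $u,u^\perp$ form a uniformly distributed orthonormal pair. This splits $\rho_k$ into two terms. Their cross term averages to zero under $u^\perp\to-u^\perp$.

The second term has mean square at most
$$(1-|q|^2)\,\mathbb E\Big(\sum_\alpha|u_\alpha||u^\perp_\alpha|\Big)^2\le(1-|q|^2)(1-c).$$
Indeed, the sum is at most one, and it is small when $u,u^\perp$ are near two distinct coordinate vectors.

For the first term write $q=q_1+q_2\mathbf j$, with $q_1,q_2$ complex and $\mathbf j$ the quaternion unit. Without SO, $q_2=0$. Since $\mathbf je^{i\phi}=e^{-i\phi}\mathbf j$, the squared modulus of this term is
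$$|q_1|^2\Big|\sum_\alpha|u_\alpha|^2e^{i(B-B')\alpha}\Big|^2+|q_2|^2\Big|\sum_\alpha|u_\alpha|^2e^{i(B+B')\alpha}\Big|^2. \tag{7}$$
These are the diffuson and cooperon contributions. For any $\Delta$,
$$\Big|\sum_\alpha|u_\alpha|^2e^{i\Delta\alpha}\Big|^2\le1-4|u_0|^2|u_1|^2\sin^2\frac\Delta2 .$$
So (7) has mean at most $|q|^2(1-c\sigma)$. Adding the two terms proves the lemma. ∎

The cooperon condition cannot be dropped. With SO, time reversal gives $F(-B)=F(B)$ in every sample.

### 5.2 Comparison with independent noise

Consider first a single column. Let $(\gamma_j,\gamma_j')$ be finitely many independent $r_j$-pairs, and set
$$Y=ap_*+\sum_jp_j\gamma_j,\qquad Y'=ap'_*+\sum_jp'_j\gamma'_j .$$
The coefficients are nonnegative, with $p_*+\sum p_j=p'_*+\sum p'_j=1$. Define
$$H(\mathbf r)=\mathrm{Cov}(\ln Y,\ln Y'),\qquad \omega=\sum_jp_jp_j'\le1 .$$
A scalar argument of $H$ means that all the $r_j$ are equal.

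**Lemma 4.** *For $a\ge2$ and all $\mathbf r$,*
$$\partial_jH(\mathbf r)\ge\frac{a\,p_jp'_j}{(a+1)^2},\qquad \sum_j\partial_jH(\mathbf r)\le16\,\omega .$$
*Consequently, if $\mathbf r$ is random with $\mathbb Er_j\le1-\delta$ for all $j$, then*
$$\mathbb EH(\mathbf r)\le H(1-\varepsilon),\qquad\varepsilon=\frac{a\delta}{16(a+1)^2}.$$

*Proof.* Use $\ln Y=\int_0^\infty(e^{-s}-e^{-sY})\,ds/s$ and (6). With $D_k=(1+sp_k)(1+s'p'_k)-r_kss'p_kp_k'$, we obtain
$$\partial_jH=a\,p_jp'_j\int_0^\infty\!\!\int_0^\infty e^{-a(sp_*+s'p'_*)}\,D_j^{-1}\prod_kD_k^{-a}\,ds\,ds'. \tag{8}$$
Since $D_k\le e^{sp_k+s'p_k'}$, the integrand is at least $e^{-(a+1)(s+s')}$. This is the first bound.

The integrand increases with every $r_k$. For the second bound we may therefore take $\mathbf r=1$, where $\gamma'=\gamma$ and $D_k=1+sp_k+s'p_k'$.

Suppose $\omega>1/2$. By (8),
$$\sum_j\partial_jH(1)=\mathbb E\,\frac{\sum_jp_jp'_j\gamma_j}{YY'}\le\mathbb E\frac1{Y'}\le\int_0^\infty(1+s)^{-a}ds\le1\le2\omega .$$

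Suppose $\omega\le1/2$. For a set $A$ of indices, put $P=p_*+\sum_{k\in A}p_k$ and $P'=p'_*+\sum_{k\notin A}p'_k$. For a uniformly random $A$, the mean of $PP'$ is at least $(1-\omega)/4$. So some $A$ has $PP'\ge1/8$. For this $A$ the integrand in (8) is at most $(1+sP)^{-a}(1+s'P')^{-a}$. Thus
$$\sum_j\partial_jH(1)\le \frac{8a\,\omega}{(a-1)^2}\le16\,\omega .$$

Finally, the two bounds give $H(1)-\mathbb EH(\mathbf r)\ge a\delta\omega/(a+1)^2$ and $H(1)-H(1-\varepsilon)\le16\varepsilon\omega$. ∎

For $b\ge0$ define the function of the weights
$$f_b=\ln\big(b+S(t,n)\big).$$
Thus $f_0=X$, and the parameter $b$ will give access to the whole distribution. Let $\mathcal K_\varepsilon(f)$ be the covariance of $f(\gamma)$ and $f(\gamma')$ when all sites carry independent $(1-\varepsilon)$-pairs. We call these *reference pairs*.

**Lemma 5.** *With $\varepsilon=ac_1\sigma(B,B')/[16(a+1)^2]$,*
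$$0\le\mathrm{Cov}\big(f_b(\gamma(B)),f_b(\gamma(B'))\big)\le\mathcal K_\varepsilon(f_b)+16 .$$

*Proof.* For $0\le x\le t$, form a hybrid pair of arrays. Columns $\le x$ carry the true weights at $B,B'$, and columns $>x$ carry independent reference pairs. Each of the two arrays has the same law in all hybrids.

To compare hybrids $x-1$ and $x$, condition on $\mathcal Z_{x-1}$ and on the reference pairs beyond column $x$. Then $b+S(t,n)$ is an affine function of the weights in column $x$, with fixed nonnegative coefficients. Up to a constant factor it has the form $Y$, and likewise for the primed array. The conditional means of the two logarithms do not depend on the $r_{xj}$.

The covariance therefore changes by
$$\mathbb E\big[H(\mathbf r_x)-H(1-\varepsilon)\big],\qquad \mathbf r_x=(r_{xj})_j .$$
For $x\ge2$ this is nonpositive, by Lemmas 3 and 4. For $x=1$ it is at most $H(1)-H(0)\le16$. Summing over $x$ gives the upper bound.

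For the lower bound, repeat the argument with $0$-pairs as reference and use $H(\mathbf r)\ge H(0)=0$. ∎

### 5.3 Decay of the correlation function

The next lemma is a noise sensitivity bound of the type proved for last passage percolation in [11]. Its proof combines the influence and shift-averaging ideas of [21] with the martingale method of [22].

**Lemma 6.** *Uniformly in $b\ge0$ and $0\le\varepsilon\le1$, we have $\mathcal K_\varepsilon(f_b)\le Ct^{2/3-\varepsilon/24}$.*

*Proof.* Put $L=\lceil\sqrt t\,\rceil$ and
$$\tilde f=\frac1L\sum_{k=0}^{L-1}\ln\big(b+e^{X^{(k)}}\big).$$
The map $u\mapsto\ln(b+e^u)$ is 1-Lipschitz. Proposition 2 therefore gives $\|f_b-\tilde f\|_2^2\le CL$ and $\mathrm{Var}\,\tilde f\le Ct^{2/3}$. The Ornstein–Uhlenbeck operator is a positive contraction, so $\mathcal K_\varepsilon$ is a nonnegative quadratic form bounded by the variance. Hence
$$\mathcal K_\varepsilon(f_b)\le2\mathcal K_\varepsilon(\tilde f)+C\sqrt t .$$

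Reveal the sites $\nu=(x,j)$ in a fixed order, and let $\Delta_\nu$ be the martingale differences of $\tilde f$. The Gamma distribution function $G$ satisfies $G(u)(1-G(u))\le CuG'(u)$. Since $\tilde f$ increases with $\gamma_\nu$, resampling $\gamma_\nu$ gives
$$\|\Delta_\nu\|_1\le2\,\mathbb E\!\int_0^\infty\partial_\nu\tilde f\big|_{\gamma_\nu=u}\,G(u)(1-G(u))\,du\le C\,\mathbb E[\gamma_\nu\partial_\nu\tilde f].$$
By translation invariance,
$$\mathbb E[\gamma_\nu\partial_\nu\tilde f]\le\frac1L\sum_{k<L}\mathbb E\,\mu(j_x=j-k).$$
The right side is at most $1/L$, and its sum over $j$ is one. Therefore
$$\sum_\nu\|\Delta_\nu\|_1^2\le Ct/L\le C\sqrt t .$$

Put $\rho=\sqrt{1-\varepsilon}$ and $\beta=(1-\rho)/(1+\rho)\ge\varepsilon/4$. Nelson's inequality [23] states that $\mathbb E[h(\xi)h(\xi')]\le\|h\|_{1+\rho}^2$ for Gaussian vectors with correlation $\rho$. Martingale differences at distinct sites are orthogonal also across the two arrays. Using Nelson's inequality, the interpolation $\|h\|_{1+\rho}\le\|h\|_1^\beta\|h\|_2^{1-\beta}$, and Hölder's inequality, we get
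$$\mathcal K_\varepsilon(\tilde f)=\sum_\nu\mathbb E[\Delta_\nu(\gamma)\Delta_\nu(\gamma')]\le\Big(\sum_\nu\|\Delta_\nu\|_1^2\Big)^{\beta}\Big(\sum_\nu\|\Delta_\nu\|_2^2\Big)^{1-\beta}\le Ct^{2/3-\beta/6}.$$
This proves the lemma. ∎

**End of the proof of the Theorem.** Lemmas 5 and 6 give, uniformly in $b$,
$$0\le\mathrm{Cov}\big(f_b(\gamma(B)),f_b(\gamma(B'))\big)\le Ct^{2/3-c\sigma(B,B')}. \tag{9}$$
Take $b=0$. By (2) and Proposition 2(a), replacing $X$ by $F$ changes the covariance by $O(t^{1/3})$. This proves (C).

For fixed $B$, the function $\sigma$ has a bounded number of zeros in the window, all quadratic. Averaging (9) over both fields thus gives
$$\mathrm{Var}_d\langle f_b\rangle\le Ct^{2/3}/\sqrt{\ln t}. \tag{10}$$
With $b=0$ and (2), this completes (B).

For (D), note that $\max(F,h)$ differs from $f_b$, with $b=e^h$, by at most $|F-X|+\ln2$. So (10) gives
$$\mathrm{Var}_d\langle(\chi-u)_+\rangle\le C/\sqrt{\ln t}$$
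uniformly in $u$. A compactly supported $g\in C^2$ satisfies $g(\chi)=\int g''(u)(\chi-u)_+\,du$. Minkowski's inequality then gives $\mathrm{Var}_d\langle g(\chi)\rangle\to0$.

By Lemma 1 and Proposition 2(a), $\chi(B)$ is within $O(t^{-1/3})$ in $L^2$ of a variable whose law does not depend on $B$ and whose fourth moment is bounded. Hence $\overline{\langle g(\chi)\rangle}-\overline{g(\chi(0))}\to0$, and the variables $\chi(B)^2$ are uniformly integrable. Truncation and uniform approximation extend the conclusion to every continuous $g$ of at most quadratic growth. ∎

## 6. Discussion and Conclusions

The fluctuations have two levels. At least $ct^{1/3}$ of the variance survives every field sweep, because the field cannot change the moduli of the amplitudes. This proves, for the present model, the power-law non-ergodicity and the inequality between variances reported in [7].

The leading variance, of order $t^{2/3}$, is renewed by the field. By (C), the correlation function at inequivalent fields is not proportional to $t^{2/3}$. The correlation coefficient already vanishes once $\sigma\gg1/\ln t$. The shortage of independent samples in a field sweep, on which the argument of [7] rests, is here an effect of finite $t$.

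Part (D) identifies the whole histogram of a magneto-fingerprint with the disorder distribution. For sufficiently small $\kappa$, Theorem 1.3 of [14] states that the free energy in (2), centered and rescaled by $t^{1/3}$, converges in law to the GUE Tracy–Widom distribution. In those directions the field histogram of a single sample converges in probability to that law, with or without SO.

The constant in the exponent of (C) is small, and our rate of convergence is slow. There is no conflict with the numerical data of [7], or with experiments on hops a few localization lengths long [3].

Three questions remain open. The bounds in (B) do not match. The decorrelation proof needs $N\ge2$, since a straight run in a single channel encloses no flux and Lemma 3 then fails. Finally, we have not treated binary site energies or three dimensions.

## Appendix: Proof of Proposition 2

We follow the coupling method of [16,17], with the moment identity of [18,19].

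View the paths in (2) as up-right lattice paths. The horizontal step into $(x,j)$ has weight $\gamma_{xj}$, and vertical steps have weight one. Let $Z(u,w)$ be the path sum from $u$ to $w$, so that $e^X=Z(0,w)$ with $w=(t,n)$. Rotating a rectangle by $180^\circ$ preserves the law of its weights.

Let $w'=(t,n+k)$ with $k\ge0$, and let $u'$ be weakly below and to the right of $u$. Paths $u\to w$ and $u'\to w'$ must meet. Exchanging their tails gives
$$Z(u,w')Z(u',w)\ge Z(u,w)Z(u',w'). \tag{11}$$

### A.1 The stationary polymer

Start paths at $(0,-1)$. Give the horizontal steps of row $-1$ independent Gamma$(a+\theta_1)$ weights. Give the vertical steps of column $0$ independent weights $V_0,V_1,\dots$, with $1/V_j\sim$ Beta$(\theta_2,a)$. Couple these so that the horizontal weights increase with $\theta_1$ and the vertical weights decrease with $\theta_2$.

Split the path sum according to the first step, horizontal or vertical:
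$$Z_{\theta_1,\theta_2}=Z^h_{\theta_1}+Z^v_{\theta_2}.$$
Let $Q_{\theta_1,\theta_2}$ be the path measure. A single subscript means $\theta_1=\theta_2$. Since $V_j\ge1$, we have $Z^v\ge Z(0,w)$.

The horizontal and vertical ratios $U,V$ of $Z_\theta$ at neighbouring points are updated across a plaquette by
$$U'=\gamma+U/V,\qquad 1/V'=(U/V)/U'.$$
The beta-gamma algebra shows that this map preserves independence and the laws Gamma$(a+\theta)$ and Beta$(\theta,a)$ of $U$ and $1/V$. So the ratios along any down-right path are independent with these laws [14,17].

In particular, the ratios along the row and column issuing from a point form the boundary of a new stationary model. Splitting paths where they leave this boundary gives:

(S) $Q_\theta(j_x>\ell)$ has the law of $Q_\theta(v)$ for the rectangle from $(x-1,\ell)$ to $w$.

The sum $Z^v$ is a nonnegative combination of the $Z((0,j),\cdot)$ with $j\ge0$. The sum $Z^h$ is one of the $Z((x,0),\cdot)$ with $x\ge1$. Hence (11) implies
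$$Q_{\theta}^{w'}(h)\le\frac{Z(0,w')}{Z(0,w)}\cdot\frac{Z_\theta(w)}{Z_\theta(w')}\le\frac1{Q_{\theta}^{w}(v)}, \tag{12}$$
where the superscript marks the endpoint. Here $Z_\theta(w')/Z_\theta(w)$ is a product of $k$ independent copies of $V$.

For a rectangle with $m$ horizontal and $m'$ vertical steps, put
$$\Lambda(\theta)=(m+m')\ln\Gamma(a+\theta)-m'\ln\Gamma(\theta).$$
Then $\mathbb E\ln Z_\theta=\Lambda'(\theta)$, and
$$\mathbb E\,Z_{\theta_1,\theta_2}^{\,\theta_2-\theta_1}=e^{\Lambda(\theta_2)-\Lambda(\theta_1)}. \tag{13}$$
To see (13), write $Z_{\theta_1,\theta_2}$ as the product of the ratios along the bottom and right sides. The bottom factors tilt $\theta_1$ to $\theta_2$. The right factors are then independent, and their moments are Beta integrals.

With $\Psi_1$ the trigamma function,
$$\Lambda''(\theta)=\big[\Psi_1(\theta)-\Psi_1(a+\theta)\big]\big(m\,s(\theta)-m'\big),\qquad \frac1{s(\theta)}=\sum_{l=0}^{a-1}\Bigg[\sum_{p\ge a}\Big(\frac{\theta+l}{\theta+p}\Big)^2\Bigg]^{-1}.$$
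Thus $s'>0$ and $s$ has range $(0,\infty)$. Define $\theta_*$ by $s(\theta_*)=\kappa$. All parameters below stay in a small fixed neighbourhood of $\theta_*$.

**Exit estimate.** Let $m\le t$, $0<r\le ct^{1/3}$, and $\lambda=c_0rt^{-1/3}$ with $c_0$ small. Then
$$\begin{aligned}m'-ms(\theta)\ge rt^{2/3}&\ \Longrightarrow\ \mathbb EQ_\theta(h)^\lambda\le\mathbb EQ_{\theta+2\lambda,\theta}(h)^\lambda\le e^{-cr^3},\\ m'-ms(\theta)\le -rt^{2/3}&\ \Longrightarrow\ \mathbb EQ_\theta(v)^\lambda\le\mathbb EQ_{\theta,\theta-2\lambda}(v)^\lambda\le e^{-cr^3}.\end{aligned} \tag{14}$$
For the first line, use $Q_{\theta+2\lambda,\theta}(h)\le Z_{\theta+2\lambda,\theta+4\lambda}/Z_{\theta+2\lambda,\theta}$. Cauchy–Schwarz and (13) bound its $\lambda$-th moment by
$$\exp\tfrac12\big[\Lambda(\theta+4\lambda)-2\Lambda(\theta+2\lambda)+\Lambda(\theta)\big],$$
and $\Lambda''\le-crt^{2/3}$ on $[\theta,\theta+4\lambda]$. The second line follows in the same way from $Q_{\theta,\theta-2\lambda}(v)\le Z_{\theta-4\lambda,\theta-2\lambda}/Z_{\theta,\theta-2\lambda}$. Since $\lambda\le1$, the bounds also hold without the power $\lambda$.

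### A.2 The upper bound in (a)

Here and in A.3 we allow any $n$ with $|n-\kappa t|\le2t^{2/3}$. Put $M=\Lambda'(\theta_*)$ for the rectangle ending at $w$.

For $\lambda=t^{-1/3}$, the inequality $Z(0,w)\le Z_{\theta_*-\lambda,\theta_*+\lambda}$ and (13) give
$$\mathbb Ee^{2\lambda(X-M)}\le e^{Ct\lambda^3}\le C .$$
This controls the upper tail.

For the lower tail, let $r_0\le r\le ct^{1/3}$ with $r_0$ a large constant. Put $\theta=\theta_*-rt^{-1/3}$ and $\ell=\lceil C_1rt^{2/3}\rceil<n$, with $C_1$ large. Take $\lambda$ to be a small multiple of $rt^{-1/3}$. Each of the following holds with probability at least $1-Ce^{-cr^3}$.

1. $Q_\theta(h)\le Q_{\theta+2\lambda,\theta}(h)\le1/4$ and $Q_\theta(j_1>\ell)\le1/4$. This follows from (14) and (S).
2. $\ln Z_{\theta+2\lambda,\theta}\ge M-Cr^2t^{1/3}$. Use (13), Markov's inequality, and $|\Lambda'-M|\le Cr^2t^{1/3}$ on $[\theta,\theta+2\lambda]$.
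3. $Z((0,k),w)\le2Z(0,w)/(V'_1\cdots V'_k)$ for all $k\le\ell$, where the $V'_l$ are independent with parameter $\theta_*+rt^{-1/3}$. Apply the left inequality of (12), and (14), to the rotated rectangle.
4. $\max_{k\le\ell}\ln\dfrac{V_0\cdots V_k}{V'_1\cdots V'_k}\le Cr^2t^{1/3}$. The net drift is $O(\ell rt^{-1/3})$, and the exponential maximal inequality applies to each centered walk separately.

By item 1,
$$\tfrac38Z_{\theta+2\lambda,\theta}\le\sum_{k=0}^\ell V_0\cdots V_k\,Z((0,k),w).$$
Items 2–4 then give
$$\mathbb P\big(X<M-Cr^2t^{1/3}\big)\le Ce^{-cr^3}.$$
The bound $X\ge\sum_x\ln\gamma_{x0}$ and the upper tail give $\|X-M\|_8\le Ct$. This controls the remaining event, whose probability is at most $Ce^{-ct}$. Integrating the tails yields $\|X-M\|_4\le Ct^{1/3}$.

### A.3 Proof of (c)

Take $\ell=\lfloor\kappa x+Kt^{2/3}\rfloor$; we may assume $\ell<n$. Then
$$\mu(j_x>\ell)\le Q_{\theta_*}(j_x>\ell)\,\frac{Z_{\theta_*}}{Z(0,w)}.$$
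By (S), (14) and Markov's inequality, the first factor is at most $\exp(-cK^2t^{1/3})$ with probability at least $1-e^{-cK^3}$. The logarithm of the second factor is nonnegative, with mean $M-\mathbb EX\le Ct^{1/3}$. It is therefore at most $Kt^{1/3}$ with probability at least $1-C/K$.

For large $K$ this gives $\mathbb E\mu(j_x>\ell)\le C/K+e^{-t^{1/3}}$. Rotation gives the same bound for downward deviations.

### A.4 Proof of (b)

Now $n=\lfloor\kappa t\rfloor$ and $1\le k\le t^{2/3}$. Put $I=\ln[Z(0,w')/Z(0,w)]$, and let $\tilde I$ be the same quantity for the rotated rectangle $[0,t]\times[0,n+k]$. Then
$$X^{(k)}-X=I-\tilde I. \tag{15}$$

Apply (12) and (14) with $\theta=\theta_*\pm rt^{-1/3}$. Changing the parameter shifts the mean of the sum of $k$ terms $\ln V$ by $O(krt^{-1/3})=O(r\sqrt k)$. With $\bar v$ the mean of $\ln V$ at $\theta_*$, Bernstein's inequality gives
$$\mathbb P\big(|I-k\bar v|>Cr\sqrt k\big)\le Ce^{-cr},\qquad r_0\le r\le ct^{1/3}.$$
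Together with $\|I\|_4\le Ct$, this yields $\|I-k\bar v\|_2\le C\sqrt k$. Since $\tilde I$ has the law of $I$, (b) follows from (15).

### A.5 The lower bound in (a)

Take $k=\lfloor\delta t^{2/3}\rfloor$ with $\delta\le1$, $x=\lceil t/2\rceil$, and $\ell_\pm=\lfloor\kappa x\pm Kt^{2/3}\rfloor$. Put
$$R_\pm=\frac{Z((x,\ell_\pm),w')}{Z((x,\ell_\pm),w)}.$$
Decomposing paths according to $j_x$ and using (11) gives
$$\mu^w(j_x\ge\ell_-)\,R_-\le e^I\le \frac{R_+}{\mu^{w'}(j_x\le\ell_+)}.$$
By A.3, for large $K$ both $\mu$-probabilities exceed $1/2$ with probability at least $0.98$.

Bound $R_-$ from below and $R_+$ from above by (12) and (14). Use stationary models attached at $(x,\ell_\mp)$, with parameters $\theta_*\pm K't^{-1/3}$, where $K'$ is large and independent of $\delta$. With probability at least $0.95$ we obtain
$$T_+-\ln4\le I\le T_-+\ln4 .$$
Here $T_\pm$ is a sum of $k$ independent terms $\ln V$ with parameter $\theta_*\pm K't^{-1/3}$. It depends only on the columns beyond $x$ and on auxiliary boundary weights.

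The same construction for $\tilde I$ uses the columns up to $t-x\le x$ and fresh auxiliary weights. So $T_+$ and $\tilde T_-$ are independent. By (15), with probability at least $0.9$,
$$X^{(k)}-X\ge T_+-\tilde T_--\ln16 .$$
The difference $T_+-\tilde T_-$ has variance of order $k$ and mean at least $-CK'\sqrt{\delta k}$. For small fixed $\delta$, the central limit theorem shows that it exceeds $c\sqrt k$ with probability at least $1/3$. Since $X^{(k)}$ and $X$ have the same law,
$$4\,\mathrm{Var}\,X\ge\mathbb E\big(X^{(k)}-X\big)^2\ge ck\ge c't^{2/3}.\qquad∎$$
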